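\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\Sf{\mathbb S}
\def\HH{\mathcal H}
\def\OO{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Scattering matrices and congruence]{Unitary Equivalence of Scattering Matrices, Lax--Phillips Semigroups and Congruence of Obstacles and Screens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in dimensions two and three, the unitary equivalence class of the scattering matrix determines the shape of an obstacle: if a single invertible operator conjugates the scattering matrices of two obstacles on an interval of energies, then the obstacles are congruent. No convexity, non-trapping or genericity assumption is made, and in the Dirichlet case no boundary regularity is needed. It follows that the Lax--Phillips semigroup, as an abstract semigroup, determines every smooth obstacle in $\RE^3$, and that the traces of products of the operators $S(k)-1$ determine the shape. In every dimension we show that Sunada's method cannot produce isophasal Euclidean obstacles. The results cover Dirichlet, Neumann and repulsive $\delta$-type conditions on closed hypersurfaces, and Dirichlet and repulsive $\delta$-type conditions on screens. They fail for flat screens with mixed conditions.
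\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RE^n$, $n\ge2$, be a compact set with connected complement, and let $S(k)$, $k>0$, be the scattering matrix of a Laplacian with boundary conditions on $K$. In \cite{MPS}, Mantile, Posilicano and Sini constructed $S(k)$ for a large class of conditions on a closed hypersurface $\Gamma$ or on a piece $\Sigma\subset\Gamma$, and expressed it through a Weyl function. Here we ask how much geometry this family of operators retains.

It is classical that the \emph{integral kernel} of $S(k)$ determines an obstacle \cite{LP}, \cite{KK}; see \cite{MP} for the models of \cite{MPS}, and \cite{Zw} for the determination by the singular part at one pole. These results use the identification of the channel space with functions of the direction. The exterior version of Kac's question asks instead for a determination by unitary invariants. For a drum, knowing the spectrum is the same as knowing the Laplacian up to unitary equivalence, and this does not determine the shape \cite{GWW}. Outside an obstacle the corresponding operator is the generator of the Lax--Phillips semigroup, whose eigenvalues are the resonances. It is not normal, so the question has two forms: one may be given its eigenvalues, or its unitary equivalence class. The second datum amounts to the family $S(k)$ up to one unknown unitary operator, independent of $k$.

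For the first form, there are uniqueness theorems for special obstacles \cite{HZw}, \cite{Ze}, and a compactness theorem \cite{HZe}. For Riemannian metrics which are Euclidean at infinity there are counterexamples, obtained by Sunada's method \cite{BP} and by torus actions \cite{GP}. Both constructions rest on an intertwining operator which does not depend on the energy.

The aim of this paper is to answer the second form of the question, affirmatively, in the physical dimensions. For $n=2,3$ and any bounded invertible operator $T$ we prove (see Theorem \ref{main}) that
\[
S_2(k)\,T=T\,S_1(k)\ \text{ on an interval}\quad\Longrightarrow\quad K_2=gK_1\ \text{ for some } g\in O(n).
\]
Thus the Lax--Phillips semigroup determines every smooth obstacle in $\RE^3$ (Corollary \ref{LPcor}). The numbers $\tr\,(S(k_1)-1)\cdots(S(k_m)-1)$ also determine the shape (Corollary \ref{traces}); for $k_1=\dots=k_m$ they encode the phase shifts. For $n\ge4$ the implication holds whenever $T$ is a transplantation, that is, a linear combination of elements of a finite subgroup of $O(n)$. It also holds for every $T$ whenever $K_1$ satisfies a mild asymmetry condition.

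The proof has three steps. In Section 3 the behaviour of $S(i\tau)$ as $\tau\downarrow0$ shows that the intertwiner can be taken to commute with the Laplacian of the sphere. In Section 4 we attach to any such operator two equidistant partitions of the sphere, and prove that for $n\le3$ they are congruent. In Section 5 the behaviour of $S(i\tau)$ as $\tau\uparrow\infty$ shows that $K_1$ and $K_2$, hidden parts included, are unions of corresponding leaves. The argument uses three hypotheses on the scatterers, which are checked for obstacles in Section 6 and for screens in Section 7.

The closest earlier work is Belishev's theory of the wave spectrum \cite{Bel} (see also \cite{BV}). He shows that a unitary copy of the minimal Laplacian determines a compact manifold with boundary if the manifold is ``simple'', a generic condition which excludes symmetries. We borrow from him the idea that wave propagation makes metric neighbourhoods a unitary invariant (Lemma \ref{subm}). In our setting no spatial localization is given at the outset, and the symmetric situations, from which the known isospectral constructions arise, have to be included. The sign of the scattering matrix on the imaginary axis goes back to Lax and Phillips \cite{LP2}. Reading a distance from an exponential decay rate is the principle of Ikehata's enclosure method \cite{Ike}. For equidistant partitions, or submetries, see \cite{KL} and \cite{Lan}. Those of the two-sphere were classified by Sukhorebska \cite{Suk}; we include a short proof of the description that we need.

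We close with the limits of the results. We do not decide whether the resonances alone determine a sound-soft or sound-hard obstacle. For mixed conditions they do not, and neither does the equivalence class of $S$ (Subsection \ref{mixed}). Robin and $\delta'$-type conditions are not treated. For $n\ge4$ the general case remains open; a smooth counterexample would give two non-congruent isospectral Euclidean open sets with smooth boundary (Remark \ref{high}).

\section{Preliminaries}

\subsection{Spherical harmonics and Herglotz waves}
Let $\Sf=\Sf^{n-1}$, with geodesic distance $d$. Let $\HH_\ell\subset L^2(\Sf)$ be the space of spherical harmonics of degree $\ell$, and put $Jf(\theta):=f(-\theta)$. We write $\ord f$ for the least $\ell$ such that $f$ is not orthogonal to $\HH_\ell$, with $\ord0=\infty$. For $\tau>0$ we set
\[
I_\tau f(x):=\int_\Sf e^{\tau\theta\cdot x}f(\theta)\,d\theta,\qquad G_\tau:=(-\Delta+\tau^2)^{-1}.
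\]
If $\ord f=m<\infty$, then expanding the exponential gives
\begin{equation}\label{taylor}
I_\tau f=\tau^mP+O(\tau^{m+1})\quad\text{in }C^1_{\rm loc}(\RE^n),\qquad\tau\downarrow0,
\end{equation}
where $P\ne0$ is a homogeneous harmonic polynomial of degree $m$.

A unitary operator $U$ in $L^2(\Sf)$ is called \emph{graded} if $U\HH_\ell=\HH_\ell$ for all $\ell$; equivalently, it commutes with the Laplacian $\Delta_\Sf$. We then define $\hat U$ on $L^2_{\rm loc}(\RE^n)$ by $(\hat Uu)(r\,\cdot):=U(u(r\,\cdot))$. It is unitary in $L^2(\RE^n)$ and commutes with $\Delta$ and with dilations. By the Funk--Hecke formula, $\hat UI_\tau f=I_\tau Uf$.

A \emph{radial patch} is a set $Q=\{\rho(\theta)\theta:\theta\in V\}$, where $V\subset\Sf$ is an open ball and $\rho$ is smooth and positive on $\overline V$. A non-zero homogeneous polynomial cannot vanish identically on a radial patch.

\subsection{Two uniqueness lemmas}
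The first is the global form of the Holmgren--John theorem (see e.g.\ \cite[Chapters 2 and 3]{KKL}; convolution in $t$ reduces it to smooth solutions).

\begin{lemma}\label{holm}
Let $M$ be $\RE^n$ or $\Sf$, let $E\subset M$ be open, and let $w\in C(\RE;L^2(M))$ solve the wave equation. If $w=0$ on $(-r,r)\times E$, then $w=0$ on $\{(t,x):|t|+\dist(x,E)<r\}$.
\end{lemma}

The second is also classical.

\begin{lemma}\label{lap}
Let $h$ be continuous and polynomially bounded on $[0,\infty)$. If $\int_0^\infty e^{-\tau t}h(t)\,dt=O(e^{-\tau r})$ as $\tau\uparrow\infty$, then $h=0$ on $[0,r]$.
\end{lemma}
\begin{proof}
The function $\int_0^re^{\tau(r-t)}h(t)\,dt$ is entire of exponential type. It is bounded for $\operatorname{Re}\tau\le0$ and for $\tau>0$. By the Phragm\'en--Lindel\"of principle it is bounded, hence constant, and it tends to $0$ as $\tau\to-\infty$.
\end{proof}

\section{Scatterers and the scattering matrix at imaginary frequencies}

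By a \emph{scatterer} we mean a pair $(K,H)$ of the following kind. The set $K\ne\emptyset$ is compact and $\Omega:=\RE^n\setminus K$ is connected. The operator $H\ge0$ is self-adjoint in $L^2(\Omega)$ or in $L^2(\RE^n)$, it extends $-\Delta|C^\infty_{\rm comp}(\Omega)$, and $1_B(H+1)^{-1}$ is compact for every ball $B$.

This is a black box in the sense of \cite{SZ}, \cite[Chapter 4]{DZ}. Hence the resolvent $R(k):=(H-k^2)^{-1}$, $\operatorname{Im}k>0$, when cut off to bounded sets, continues meromorphically across $(0,\infty)$, and the scattering matrix $S(k)$ is unitary in $L^2(\Sf)$ for $k>0$.

Let $R_0(k)$ be the free resolvent, let $E_kf(x):=\int_\Sf e^{ik\theta\cdot x}f(\theta)\,d\theta$, and let $\chi\in C^\infty_{\rm comp}(\RE^n)$ be real and equal to $1$ near $K$. The total field with incident wave $v=E_kf$ is $(1-\chi)v-R(k)[\Delta,\chi]v$, and $R_0(k)[\Delta,\chi]v=-\chi v$. Green's formula for the far field then gives
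\begin{equation}\label{S}
\langle(S(k)-1)f,h\rangle=-\frac{i}{4\pi}\Big(\frac{k}{2\pi}\Big)^{n-2}\big\langle(R_0(k)-R(k))[\Delta,\chi]E_kf,[\Delta,\chi]E_{\bar k}h\big\rangle .
\end{equation}
For the operators of \cite{MPS}, inserting Kre\u\i n's formula in \eqref{S} gives the Weyl function representation of \cite[Section 5]{MPS}, up to the orientation of time. The right-hand side continues $S$ holomorphically to a connected open set which contains $(0,\infty)$ and the positive imaginary axis.

Let $v$ solve $(\Delta-\tau^2)v=0$ near $K$, and choose $\chi$ supported where the equation holds. We define
\[
b_\tau[v]:=\big\langle(R_0(i\tau)-R(i\tau))[\Delta,\chi]v,[\Delta,\chi]v\big\rangle .
\]
This real number does not depend on $\chi$, because $R_0(i\tau)-R(i\tau)$ annihilates $(-\Delta+\tau^2)C^\infty_{\rm comp}(\Omega)$. Moreover
\begin{equation}\label{upper}
|b_\tau[v]|\le C_\chi\,\tau^{-2}\|v\|^2_{C^1(\supp\chi)} .
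\end{equation}
Let $A(\tau)$ be the bounded self-adjoint operator with $\langle A(\tau)f,f\rangle=b_\tau[I_\tau f]$. Since $E_{i\tau}=I_\tau J$ and $E_{-i\tau}=I_\tau$, we have
\begin{equation}\label{SA}
S(i\tau)=1+c_n\tau^{n-2}A(\tau)J,\qquad c_n\neq0 .
\end{equation}

A scatterer is called \emph{admissible} if it satisfies the following hypotheses.
\begin{itemize}
\item[(H1)] There is a sign $\epsilon=\pm1$ such that $a_\tau[v]:=\epsilon\,b_\tau[v]\ge0$ for all $\tau>0$ and all $v$.
\item[(H2)] For every $\ell\ge2$, one has $a_\tau[I_\tau f]=O(\tau^{2\ell-1})$ as $\tau\downarrow0$ if and only if $\ord f\ge\ell$.
\item[(H3)] There are radial patches $Q\subset K$, whose union is dense in $K$, and constants $c_Q>0$, such that $a_\tau[v]\ge c_Q\|v\|^2_{L^2(Q)}$ for all $\tau\ge1$ and all $v$.
\end{itemize}

Two scatterers $(K_j,H_j)$, $j=1,2$, are called \emph{equivalent} if there is a bounded invertible operator $T$ in $L^2(\Sf)$ such that
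\begin{equation}\label{equiv}
S_2(k)\,T=T\,S_1(k)\quad\text{for all $k$ in some open interval of $(0,\infty)$.}
\end{equation}

\begin{theorem}\label{graded}
Let two admissible scatterers satisfy \eqref{equiv}. Then $\epsilon_1=\epsilon_2$, the unitary operator $U:=T(T^*T)^{-1/2}$ is graded, and
\begin{equation}\label{forms}
a^{(2)}_\tau[I_\tau Uf]=a^{(1)}_\tau[I_\tau f],\qquad f\in L^2(\Sf),\ \tau>0 .
\end{equation}
\end{theorem}
\begin{proof}
Since the $S_j(k)$ are unitary, \eqref{equiv} gives $T^*S_2(k)=S_1(k)T^*$. So $T^*T$ commutes with $S_1(k)$, and \eqref{equiv} holds with $U$ in place of $T$. By analytic continuation and \eqref{SA},
\begin{equation}\label{AJ}
UA_1(\tau)JU^*=A_2(\tau)J .
\end{equation}
Multiplying this identity on the right by its adjoint gives $UA_1^2U^*=A_2^2$. By (H1) and the uniqueness of the positive square root, $\epsilon_1UA_1U^*=\epsilon_2A_2$. This is \eqref{forms}.

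By (H2), $U$ maps $\bigoplus_{m\ge\ell}\HH_m$ onto itself for every $\ell\ge2$. Hence it preserves $\HH_0\oplus\HH_1$ and each $\HH_\ell$ with $\ell\ge2$. Condition (H2) also shows that the operators $A_2(\tau)$ have no common kernel. By \eqref{AJ}, $A_2(\tau)(JU-\epsilon_1\epsilon_2UJ)=0$ for all $\tau$, and so $JU=\epsilon_1\epsilon_2UJ$. Restricting to $\HH_2$ gives $\epsilon_1\epsilon_2=1$. Thus $U$ preserves parity, and therefore $\HH_0$ and $\HH_1$.
\end{proof}

\section{Graded unitary operators and equidistant partitions}

In this section $U$ is any graded unitary operator. Consider the set of all $f\in C(\Sf)$ such that $UfU^*$ is multiplication by a continuous function. It is a separable unital commutative $C^*$-algebra; let $X$ be its spectrum. The inclusion and the map $f\mapsto UfU^*$ embed it in $C(\Sf)$ in two ways. We obtain continuous surjections $\pi_1,\pi_2:\Sf\to X$ with
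\begin{equation}\label{inter}
U(\varphi\circ\pi_1)=(\varphi\circ\pi_2)U
\end{equation}
for all continuous, and hence for all bounded Borel, functions $\varphi$ on $X$. By construction, for $f_1,f_2\in C(\Sf)$,
\begin{equation}\label{max}
Uf_1=f_2U\quad\Longrightarrow\quad f_j=\varphi\circ\pi_j,\ j=1,2,\ \text{ for one }\varphi\in C(X).
\end{equation}

\begin{lemma}\label{subm}
The topology of $X$ is given by a metric $d_X$ such that
\begin{equation}\label{equi}
d\big(\theta,\pi_j^{-1}(\xi)\big)=d_X(\pi_j(\theta),\xi),\qquad\theta\in\Sf,\ \xi\in X,\ j=1,2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $V\subset X$ be open and non-empty, and put $E_j:=\pi_j^{-1}(V)$. By finite propagation speed and Lemma \ref{holm}, a function $f\in L^2(\Sf)$ vanishes on $\{d(\cdot,E_j)<r\}$ if and only if
\[
1_{E_j}\cos\big(t\sqrt{-\Delta_\Sf}\big)f=0\quad\text{for }|t|<r .
\]
The operator $U$ carries this condition for $j=1$ to the one for $j=2$. So it intertwines the spectral projections of the multiplication operators $d(\cdot,E_j)$, and hence these operators.

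As $V$ shrinks to a point $\xi$, the functions $d(\cdot,E_j)$ converge uniformly to $d(\cdot,\pi_j^{-1}(\xi))$. By \eqref{max}, the limits equal $\varphi_\xi\circ\pi_j$ for one $\varphi_\xi\in C(X)$. Put $d_X(\eta,\xi):=\varphi_\xi(\eta)$. This is the distance between two fibres, and it is attained from every point of either fibre, so it is a metric. Its balls are open in the compact space $X$, so it induces the topology.
\end{proof}

A surjection $\pi:\Sf\to X$ with property \eqref{equi} is a \emph{submetry}. It maps balls onto balls of the same radius. In particular it is open and $1$-Lipschitz, and any two points of $X$ are joined by a shortest path.

\begin{lemma}\label{infinite}
Let $\pi:\Sf\to X$ be a submetry with an infinite fibre. Then $X$ has Hausdorff dimension at most $n-2$. If $n=2$, then $X$ is a point. If $n=3$, then $X$ is a point or is isometric to an interval.
\end{lemma}
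\begin{proof}
Choose points $y_m\ne y$ in the fibre of $y$ with $y_m\to y$ and $(y_m-y)/|y_m-y|\to v$. Let $L$ be any fibre, let $q_m\in L$ be nearest to $y_m$, and let $q$ be a limit point of $(q_m)$. Since $d(y_m,L)=d(y,L)$, the point $q$ is nearest to $y$, and
\[
q_m\cdot(y_m-y)\ge0\ge q\cdot(y_m-y).
\]
Hence $q\cdot v=0$. So every fibre has a point nearest to $y$ in $\Sf\cap v^\perp$. This gives the bound on the dimension and, since $X$ is connected, the case $n=2$.

Let $n=3$. Parametrize the great circle $\Sf\cap v^\perp$ by arc length from $y$, and let $c(t)$ be its image in $X$. The set of $t\in[-\pi,\pi]$ with $d_X(c(t),c(0))=|t|$ is an interval $[-a_-,a_+]$, say with $a_-\le a_+$, and $c$ maps it onto $X$. On this interval $c(t)=c(t')$ implies $t'=\pm t$.

Shortest paths in $X$ do not branch. Indeed, suppose $\xi_0\ne\xi_1$ and $d_X(\xi_0,\xi_2)=d_X(\xi_0,\xi_1)+d_X(\xi_1,\xi_2)$. By \eqref{equi} we can lift the three points successively, preserving consecutive distances. The third lift then lies on the prolongation of the arc through the first two. So $\xi_2$ is determined by $\xi_0$, $\xi_1$ and $d_X(\xi_1,\xi_2)$.

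Consequently, if $c(t_0)=c(-t_0)$ with $0<t_0\le a_-$ and $t_0<a_+$, then $c(t)=c(-t)$ for all $0\le t\le a_-$; take $\xi_1=c(t_0)$, and $\xi_0=c(a_+)$ or $\xi_0=c(0)$. In this case $X=c([0,a_+])$. Otherwise $X$ is a point, an arc or a circle. A circle is impossible, since $\pi$ would lift to an open map $\Sf^2\to\RE$. An arc with a length metric is isometric to an interval.
\end{proof}

\begin{lemma}\label{finite}
If all fibres of $\pi_1$ are finite, then $\pi_2\circ g=\pi_1$ for some $g\in O(n)$.
\end{lemma}
\begin{proof}
Let $\pi$ be a submetry with finite fibres. Since $\pi$ is open, the number of points in a fibre is lower semicontinuous. By Baire's theorem, every non-empty open subset of $X$ contains a smaller one on which this number is bounded. It therefore contains a ball $V=B(\xi,r)$ on which the number is constant. We take $r$ less than a tenth of the distance between any two points of $\pi^{-1}(\xi)$, and less than $1$. Then $\pi^{-1}(V)$ is the disjoint union of the balls $B(\theta,r)$, $\theta\in\pi^{-1}(\xi)$. Each of them is mapped onto $V$, bijectively by counting, and isometrically by \eqref{equi}.

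Applying this to $\pi_1$ shows that $X$ has dimension $n-1$. By Lemma \ref{infinite}, the fibres of $\pi_2$ are finite too, and we may choose one $V$ which serves for both maps. Fix a ball $B$ of $\pi_2^{-1}(V)$. There are distinct $g_1,\dots,g_N\in O(n)$ such that $\pi_1^{-1}(V)$ is the disjoint union of the $g_iB$, and $\pi_1\circ g_i=\pi_2$ on $B$.

By \eqref{inter}, the operator $f\mapsto1_BU(f\circ g_i^{-1})$ in $L^2(B)$ commutes with all multiplication operators. So it is multiplication by a function $c_i$. As $U$ commutes with $\Delta_\Sf$, it preserves $C^\infty(\Sf)$. Hence $c_i$ is smooth, and $\Delta_\Sf(c_if)=c_i\Delta_\Sf f$ for $f\in C^\infty_{\rm comp}(B)$. Thus $c_i$ is constant, and
\[
Uf=\sum_{i=1}^Nc_i\,f\circ g_i
\]
holds on $B$ for every $f\in L^2(\Sf)$. If $f$ is a spherical harmonic, both sides are analytic. So the identity holds on all of $\Sf$, and then for every $f$. Now \eqref{inter} reads
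\[
\sum_ic_i\big(\varphi(\pi_1(g_i\theta))-\varphi(\pi_2(\theta))\big)f(g_i\theta)=0,\qquad f\in C(\Sf),\ \varphi\in C(X).
\]
The points $g_i\theta$ are distinct for a dense set of $\theta$. Therefore $\pi_1\circ g_i=\pi_2$ whenever $c_i\ne0$, and we take $g=g_i^{-1}$.
\end{proof}

A submetry of $\Sf^2$ onto an interval need not come from a group action: one may cut a suitable zonal function along a great circle through its poles and turn one half. The next lemma shows that nothing else occurs (compare \cite{Suk}).

\begin{lemma}\label{hemi}
Let $f:\Sf^2\to[0,a]$, $a>0$, be a submetry, and put $z(t):=\dist(t,2a\mathbb Z)$. Then $\pi/a$ is an integer. Moreover, there are complementary open hemispheres $D_\pm$, and points $p_\pm$ on their common boundary, such that $f(p_\pm)\in\{0,a\}$ and
\begin{equation}\label{zig}
f=z\big(f(p_\pm)+d(\cdot,p_\pm)\big)\quad\text{on }\overline{D_\pm}.
\end{equation}
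\end{lemma}
\begin{proof}
The set $E:=f^{-1}(\{0,a\})$ has empty interior, because $f$ is open. Call a geodesic arc of length $a$ joining $f^{-1}(0)$ to $f^{-1}(a)$ a \emph{rung}. The distances from $\theta\notin E$ to these two fibres add up to $a$. Hence $\theta$ lies on exactly one rung, with endpoints $e_0$ and $e_a$. From $a-d(\cdot,e_a)\le f\le d(\cdot,e_0)$ we see that $\nabla f(\theta)$ exists and is the unit tangent of this rung.

For $e\in E$, let $N_e$ be the closed non-empty set of directions of the rungs issuing from $e$. Suppose $f(e)=0$; the other case is symmetric. A unit vector $w\perp e$ lies in $N_e$ if and only if $f(\exp_etw)=t$ for some small $t>0$. This holds if and only if, for some $C$,
\begin{equation}\label{prox}
w\cdot e'\le C|e'-e|^2\quad\text{for all }e'\in f^{-1}(0).
\end{equation}
So the cone over $N_e$ is convex. Suppose $N_e\subset\{w:w\cdot v>0\}$ for some $v$. Limits of rungs are rungs. Hence, for $v'$ near $v$ and small $t>0$, the function $t\mapsto f(\exp_e(-tv'))$ has negative derivative wherever it is positive. It therefore vanishes, and $E$ has interior points, which is false. It follows that $N_e$ either is an antipodal pair, or is a closed half-circle or the full circle. In the latter cases we call $e$ a \emph{pole}.

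A rung can thus be prolonged along its great circle, by further rungs, until it meets a pole. Poles exist: otherwise the prolonged rungs would partition $\Sf^2$ into great circles, whereas any two great circles meet.

Let $p$ be a pole, and let $D$ be the open hemisphere swept by the geodesics from $p$ with directions in the interior of a half-circle contained in $N_p$. We claim that $f=z(f(p)+d(\cdot,p))$ on $\overline D$. This holds up to distance $a$ from $p$. If it holds up to distance $ja<\pi$, then the arc $D\cap\{d(\cdot,p)=ja\}$ lies in one fibre in $E$. By \eqref{prox}, at each point $e$ of this arc $N_e$ consists of the two normals. So the formula holds for one more step, and the claim follows. Infinitely many rungs contain $-p$. Hence $-p$ is a pole and $\pi/a$ is an integer. Also, $\partial D$ is a union of rungs.

Let $D'$ be the opposite hemisphere and let $\theta\in D'\setminus E$. The great circle of the rung through $\theta$ is transversal to $\partial D$. So the prolongation of this rung meets a pole $q$ no later than it meets $\partial D$. The pole $q$ has a hemisphere $D''$, as above, with $\theta\in\overline{D''}$. If $D''\cap D=\emptyset$, then $D''=D'$, and \eqref{zig} holds with $p_+=p$ and $p_-=q$. Otherwise the rungs through an open set of points lie on great circles through both $p$ and $q$. Then $q=\pm p$, and so $f(\theta)=z(f(p)+d(\theta,p))$. If this second case occurs for every $\theta$, then \eqref{zig} holds with $p_\pm=p$.
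\end{proof}

\begin{theorem}\label{sphere}
If $n\in\{2,3\}$, then $\pi_2\circ g=\pi_1$ for some $g\in O(n)$.
\end{theorem}
\begin{proof}
This is trivial if $X$ is a point. By Lemmas \ref{infinite} and \ref{finite}, only the case $n=3$, $X=[0,a]$, $a>0$, remains. Let $f$ be $\pi_1$ or $\pi_2$, described as in Lemma \ref{hemi}. Put $m:=\pi/a$ and $s_\pm:=\cos(mf(p_\pm))\in\{1,-1\}$.

We first list congruence invariants of $f$. Each of $p_\pm$ may be replaced by its antipode. If $m$ is even, this does not change $s_\pm$, and $f$ is determined up to $O(3)$ by $|p_+\cdot p_-|$ and $s_++s_-$. If $m$ is odd, we can arrange $f(p_\pm)=0$. Then $d(p_+,p_-)\in2a\mathbb Z$ by \eqref{zig}, while $\pi\notin2a\mathbb Z$. So $|p_+\cdot p_-|$ determines $d(p_+,p_-)$, and hence $f$ up to $O(3)$.

We now show that these invariants are the same for $\pi_1$ and $\pi_2$. Compress \eqref{inter} to $\HH_0$ and to $\HH_1$. This shows that $\int\varphi(f)\,d\theta$, and the eigenvalues of the matrix $\int\varphi(f)\,\theta\otimes\theta\,d\theta$, are the same for the two maps. By \eqref{zig}, $\cos(jmf)=s_\pm^j\cos(jm\,d(\cdot,p_\pm))$ on $D_\pm$. We integrate in polar coordinates about $p_\pm$. For even $m$,
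\[
\int_{\Sf^2}\cos(mf)\,d\theta=\frac{2\pi\,(s_++s_-)}{1-m^2}.
\]
For every $m$, with $N:=2m$,
\[
\int_{\Sf^2}\cos(Nf)\,\theta\otimes\theta\,d\theta=\alpha_N\,\mathrm{Id}+\beta_N\,(p_+\otimes p_++p_-\otimes p_-).
\]
Here the mixed terms vanish because $\int_0^\pi\cos(Nt)\cos t\,\sin^2t\,dt=0$. The number $\alpha_N$ depends only on $N$, and
\[
\beta_N=\frac\pi2\int_0^\pi\cos(Nt)(3\cos^2t-1)\sin t\,dt=\frac{-2\pi N^2}{(N^2-1)(N^2-9)}\ne0 .
\]
The eigenvalues of $p_+\otimes p_++p_-\otimes p_-$ are $0$ and $1\pm|p_+\cdot p_-|$. So the invariants agree.
\end{proof}

\section{Unitary equivalence and congruence}

We first show that the forms $a_\tau$ detect the distance to the scatterer. For $u\in L^2(\RE^n)$ with compact support in $\Omega$, put
\[
\kappa(u):=\liminf_{\tau\uparrow\infty}\Big(-\frac1{2\tau}\log a_\tau[G_\tau u]\Big),\qquad u_s(x):=u(sx).
\]
No sign condition can be imposed on $u$, since $\hat U$ need not preserve positivity. The dilations serve to exclude cancellations on thin scatterers.

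\begin{lemma}\label{distance}
If the scatterer is admissible and $u\ne0$, then
\[
\liminf_{s\to1}\kappa(u_s)=\dist(\supp u,K).
\]
\end{lemma}
\begin{proof}
By \eqref{upper}, with $\chi$ supported close to $K$, and by the decay of the kernel of $G_\tau$, we have $\kappa(u_s)\ge\dist(\supp u_s,K)$. This gives one inequality.

Conversely, suppose that $\kappa(u_s)>r$ for $0<|s-1|<\delta$. Let $w$ be the free wave with $w(0)=0$ and $\partial_tw(0)=u$. It is odd in $t$, and continuous with at most linear growth as a function with values in $H^1(\RE^n)$. The wave with data $(0,u_s)$ is $w_s(t,x)=s^{-1}w(st,sx)$, and
\[
G_\tau u_s=\int_0^\infty e^{-\tau t}w_s(t)\,dt .
\]
Let $Q$ be a patch from (H3). Then $\|G_\tau u_s\|_{L^2(Q)}=O(e^{-\tau r})$. By Lemma \ref{lap}, the trace of $w_s(t)$ on $Q$ vanishes for $|t|\le r$. So, for $|t|\le(1-\delta)r$, the function $w(t)$ has zero trace on $sQ$ for all such $s$. By Fubini's theorem it vanishes on the open set $\bigcup_{|s-1|<\delta}sQ$, which contains $Q$.

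By Lemma \ref{holm}, $u=0$ on $\{\dist(\cdot,Q)<(1-\delta)r\}$. The patches are dense in $K$, and $\delta$ may be decreased at will. Hence $\dist(\supp u,K)\ge r$.
\end{proof}

Now let two admissible scatterers be equivalent. Let $U$ be as in Theorem \ref{graded}, and let $X,\pi_1,\pi_2$ be associated with it. Let $CX:=([0,\infty)\times X)/(\{0\}\times X)$ be the cone over $X$. The maps
\[
\Pi_j:\RE^n\to CX,\qquad\Pi_j(r\theta):=(r,\pi_j(\theta)),
\]
are continuous, open, proper and onto. By \eqref{inter}, for bounded Borel functions $\varphi$ on $CX$,
\begin{equation}\label{cone}
\hat U(\varphi\circ\Pi_1)=(\varphi\circ\Pi_2)\hat U .
\end{equation}

\begin{theorem}\label{saturated}
In every dimension $n\ge2$ there is a compact set $Z\subset CX$ such that $K_j=\Pi_j^{-1}(Z)$ for $j=1,2$.
\end{theorem}
\begin{proof}
1) Put $Z_0:=\Pi_1(K_1)\cup\Pi_2(K_2)$, and let $\OO$ be the unbounded component of $CX\setminus Z_0$. Since $CX$ is locally connected, $\OO$ is open and $\partial\OO\subset Z_0$. The sets $\OO_j:=\Pi_j^{-1}(\OO)\subset\Omega_j$ have compact complement.

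They are also connected. Indeed, $\Pi_j:\OO_j\to\OO$ is open and closed, so every component of $\OO_j$ is mapped onto $\OO$ and is therefore unbounded. By \eqref{cone}, $\hat U$ maps $L^2_{\rm comp}(\OO_1)$ onto $L^2_{\rm comp}(\OO_2)$.

2) We claim that
\begin{equation}\label{near}
a^{(2)}_\tau[G_\tau\hat Uu]=a^{(1)}_\tau[G_\tau u],\qquad u\in L^2_{\rm comp}(\OO_1),\ \tau>0 .
\end{equation}
Choose a closed connected set $\Lambda\subset\OO_1$ containing $\supp u$ and the exterior of a large ball. Then choose an open neighbourhood $W$ of $CX\setminus\OO$ whose closure is compact and misses the closed set $\Pi_1(\Lambda)$. Put $W_j:=\Pi_j^{-1}(W)\supset K_j$.

Let $h\in L^2(W_1)$ be orthogonal to all the functions $I_\tau f$. The expansion of the kernel of $G_\tau$ in spherical harmonics shows that $G_\tau h=0$ outside a large ball. As $G_\tau h$ is analytic outside $\overline{W_1}$, it vanishes on $\Lambda$. Hence $\langle G_\tau u,h\rangle=\langle u,G_\tau h\rangle=0$.

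So there are $f_m$ with $I_\tau f_m\to G_\tau u$ in $L^2(W_1)$. By \eqref{cone}, $I_\tau Uf_m\to G_\tau\hat Uu$ in $L^2(W_2)$. By elliptic regularity, the two sequences converge in $C^1_{\rm loc}(W_1)$ and $C^1_{\rm loc}(W_2)$ respectively. Now \eqref{forms} and the continuity of the forms give \eqref{near}.

3) Put $d_j:=\dist(\cdot,K_j)$. Since $\hat U$ commutes with dilations, \eqref{near} and Lemma \ref{distance} give
\[
\dist(\supp\hat Uu,K_2)=\dist(\supp u,K_1),\qquad 0\ne u\in L^2_{\rm comp}(\OO_1).
\]
Thus $\hat U$ maps $L^2(\OO_1\cap\{d_1\ge r\})$ onto $L^2(\OO_2\cap\{d_2\ge r\})$ for every $r$. Consequently, for $\psi\in C_{\rm comp}(\OO)$, the continuous functions $f_j:=(\psi\circ\Pi_j)d_j$ satisfy $\hat Uf_1=f_2\hat U$. This means that $Uf_1(r\,\cdot)=f_2(r\,\cdot)U$ for almost every $r$, and by continuity for every $r\ge0$. By \eqref{max},
\begin{equation}\label{dd}
d_j(x)=d_i(y)\quad\text{whenever }\ \Pi_j(x)=\Pi_i(y)\in\OO,\quad i,j\in\{1,2\}.
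\end{equation}

4) Let $x\in\partial\OO_j$. Then $\Pi_j(x)\in\partial\OO\subset Z_0$, so $\Pi_j(x)=\Pi_i(y)$ for some $i$ and some $y\in K_i$. Take $x_m\in\OO_j$ with $x_m\to x$. Since $\Pi_i$ is open, there are $y_m\to y$ with $\Pi_i(y_m)=\Pi_j(x_m)$. By \eqref{dd},
\[
d_j(x)=\lim d_j(x_m)=\lim d_i(y_m)=0 .
\]
Hence $\partial\OO_j\subset K_j$. As $\Omega_j$ is connected, $\OO_j=\Omega_j$. We take $Z:=CX\setminus\OO$.
\end{proof}

We say that $K$ has a \emph{simple flag} if, for $i=1,\dots,n-1$ in turn, there is a unique point $p_i\in K$ at maximal distance from $V_{i-1}:=\operatorname{span}(p_1,\dots,p_{i-1})$, where $V_0=\{0\}$. A smooth obstacle acquires this property after adding $n-1$ arbitrarily small bumps. We can now state the main result.

\begin{theorem}\label{main}
Let $(K_1,H_1)$ and $(K_2,H_2)$ be admissible scatterers in $\RE^n$ which satisfy \eqref{equiv}. Assume one of the following:
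\begin{itemize}
\item[1)] $n=2$ or $n=3$;
\item[2)] $Tf=\sum_{h\in G}c_h\,f\circ h$, where $G\subset O(n)$ is a finite group;
\item[3)] $K_1$ has a simple flag.
\end{itemize}
Then $K_2=gK_1$ for some $g\in O(n)$, and $\epsilon_1=\epsilon_2$.
\end{theorem}
\begin{proof}
By Theorems \ref{graded} and \ref{saturated}, it suffices to find $g$ with $\pi_2\circ g=\pi_1$. In case 1) this is Theorem \ref{sphere}. In the other cases we show that the fibres of $\pi_1$ are finite, and apply Lemma \ref{finite}.

In case 2), $U=T(T^*T)^{-1/2}$ belongs to the finite-dimensional $*$-algebra spanned by $G$. So it commutes with the $G$-invariant functions. By \eqref{max}, each fibre of $\pi_1$ lies in an orbit of $G$.

In case 3), the points $p_i$ are linearly independent, because $K_1$ contains a radial patch. Suppose that the functions $x\cdot p_1,\dots,x\cdot p_{i-1}$ are constant on the fibres of $\Pi_1$. Then so is $\dist(x,V_{i-1})$. Since $K_1$ is a union of fibres, $\{p_i\}$ is a fibre. By \eqref{equi}, $x\cdot p_i$ is then constant on fibres as well. After $n-1$ steps we see that each fibre has at most two points.
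\end{proof}

The hypothesis can be expressed through numerical invariants, as in Specht's theorem for matrices. The operator $F(k):=S(k)-1$ has a smooth kernel and so is of trace class.

\begin{corollary}\label{traces}
Let $n\in\{2,3\}$. Suppose that two admissible scatterers satisfy
\[
\tr F_1(k_1)\cdots F_1(k_m)=\tr F_2(k_1)\cdots F_2(k_m)
\]
for all $m\ge1$ and all $k_1,\dots,k_m$ in an open interval. Then $K_2=gK_1$ for some $g\in O(n)$.
\end{corollary}
\begin{proof}
The operators $F_j(k)$ are normal, and $F_j^*=-F_j(1+F_j)^{-1}$. The union of their two spectra is a proper compact subset of the circle $|1+z|=1$. On it, $(1+z)^{-1}$ is a uniform limit of polynomials. So the traces of all words in the operators $F(k)$ and $F(k)^*$ agree.

Hence corresponding self-adjoint polynomials without constant term have the same non-zero eigenvalues, with multiplicities. It follows that $F_1(k)\mapsto F_2(k)$ extends to an isomorphism of the generated $C^*$-algebras of compact operators, and that it preserves the ranks of projections. Both algebras act non-degenerately, since a vector annihilated by all $F_j(k)$ is zero by \eqref{SA} and (H2). A non-degenerate representation of a $C^*$-algebra of compact operators is determined, up to unitary equivalence, by the ranks of the images of the minimal projections \cite[Section 1.4]{Arv}. So \eqref{equiv} holds.
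\end{proof}

\begin{remark}\label{high}
In every dimension, Theorem \ref{saturated} and \eqref{cone} show that $\hat U$ maps $C^\infty_{\rm comp}(\operatorname{int}K_1)$ onto $C^\infty_{\rm comp}(\operatorname{int}K_2)$. Since it commutes with $\Delta$, the interiors of equivalent admissible scatterers are Dirichlet isospectral.
\end{remark}

\section{Examples: Obstacles}

In this section $K$ is the closure of a non-empty bounded open set, its complement $\Omega$ is connected, and $\Gamma=\partial K$. The set $K$ may be disconnected, and the origin is arbitrary. We use radial patches whose closure lies in the interior of $K$; their union is dense in $K$.

Put $\|w\|^2_{\tau,D}:=\int_D(|\nabla w|^2+\tau^2|w|^2)$, omitting $D$ when $D=\RE^n$. For every ball $B$,
\begin{equation}\label{sob}
\|w\|^2_{H^1(B)}\le C\max(1,\tau^{-1/2})\,\|w\|^2_\tau,\qquad w\in H^1(\RE^n).
\end{equation}
This follows from the Sobolev inequality if $n\ge3$, and from the bound $\|w\|_{L^8}\le C\|w\|_{L^2}^{1/4}\|\nabla w\|_{L^2}^{3/4}$ if $n=2$.

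To compute $b_\tau[v]$, put $F:=(-\Delta+\tau^2)(\chi v)$ and let $q$ be the quadratic form of $H$. Then
\begin{equation}\label{var}
b_\tau[v]=\|\chi v\|_\tau^2-\max_u\big(2\operatorname{Re}\langle F,u\rangle-q[u]-\tau^2\|u\|^2\big).
\end{equation}

\subsection{Dirichlet boundary conditions}\label{dir}
No regularity of $\Gamma$ is required. Here $q[u]=\|\nabla u\|^2$ on $H^1_0(\Omega)$, and \eqref{var} becomes
\[
b_\tau[v]=\min_{u\in H^1_0(\Omega)}\|\chi v-u\|^2_\tau .
\]
So (H1) holds with $\epsilon=1$. Every $u\in H^1_0(\Omega)$, extended by zero, has zero trace on any radial patch $Q\subset K$. By the trace theorem and \eqref{sob},
\begin{equation}\label{two}
c_Q\min(1,\tau^{1/2})\,\|v\|^2_{L^2(Q)}\le a_\tau[v]\le\|\chi v\|_\tau^2 .
\end{equation}
This gives (H3). If $\ord f=m$, then \eqref{taylor} and \eqref{two} give $c\,\tau^{2m+1/2}\le a_\tau[I_\tau f]\le C\tau^{2m}$ for small $\tau$. This gives (H2).

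\subsection{Neumann boundary conditions}
Let $\Gamma$ be Lipschitz, with normal $\nu$ pointing into $\Omega$, and let $q[u]=\|\nabla u\|^2$ on $H^1(\Omega)$. Writing $u=\chi v+w$ in \eqref{var} and using Green's formula, we get
\[
-b_\tau[v]=\|v\|^2_{\tau,K}+\max_{w\in H^1(\Omega)}\Big(2\operatorname{Re}\int_\Gamma\partial_\nu v\,\bar w\,d\sigma-\|w\|^2_{\tau,\Omega}\Big).
\]
The maximum is non-negative. So (H1) holds with $\epsilon=-1$, and (H3) follows from the trace theorem.

For $\tau\le1$, each $w\in H^1(\Omega)$ has an extension to $\RE^n$ with $\|w\|_\tau\le C\|w\|_{\tau,\Omega}$. To see this, subtract the mean of $w$ over $B\cap\Omega$, with $B$ a large ball, extend into $K$, and add the mean back. By \eqref{sob},
\begin{equation}\label{neu}
\|v\|^2_{\tau,K}\le a_\tau[v]\le C\tau^{-1/2}\|v\|^2_{C^1(K)},\qquad\tau\le1 .
\end{equation}
If $\ord f=m$, we obtain $c\,\tau^{2\max(m,1)}\le a_\tau[I_\tau f]\le C\tau^{2m-1/2}$ for small $\tau$. This gives (H2).

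\subsection{$\delta$-interactions}\label{del}
Let $\Gamma$ be smooth, and let $q[u]=\|\nabla u\|^2+\int_\Gamma\alpha|u|^2d\sigma$ on $H^1(\RE^n)$, where $\alpha>0$ and $\alpha,1/\alpha\in L^\infty(\Gamma)$. Then
\[
b_\tau[v]=\min_{u\in H^1(\RE^n)}\Big(\|\chi v-u\|_\tau^2+\int_\Gamma\alpha|u|^2d\sigma\Big).
\]
So $\epsilon=1$. Writing $v=(\chi v-u)+u$ on $\Gamma$, we get \eqref{two} with $\Gamma$ in place of $Q$. The function $|v|^2$ is subharmonic near $K$. Hence the Poisson formula gives $\|v\|_{L^2(Q)}\le C_Q\|v\|_{L^2(\Gamma)}$, with $C_Q$ independent of $\tau$. Thus \eqref{two} holds, and (H2) and (H3) follow as before.

Theorem \ref{main} and Corollary \ref{traces} therefore apply to any two of these models, which need not be of the same type. In particular, for $n\le3$, two sound-soft or sound-hard obstacles are equivalent if and only if they carry the same boundary condition and $K_2=gK_1$ with $g\in O(n)$. For the converse implication one takes $Tf=f\circ g^{-1}$.

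\subsection{The Lax--Phillips semigroup}
Let $n=3$, and let $K$ be a smooth obstacle in the open ball $\{|x|<\rho\}$, with Dirichlet or Neumann conditions. The Lax--Phillips semigroup $Z(t)$, $t\ge0$, is the compression of the wave group to the orthogonal complement, in the energy space, of the incoming and outgoing subspaces $D^\rho_\pm$ \cite{LP}.

\begin{corollary}\label{LPcor}
The Lax--Phillips semigroups of two such obstacles are unitarily equivalent if and only if the boundary conditions agree and $K_2=gK_1$ for some $g\in O(3)$.
\end{corollary}
\begin{proof}
Sufficiency is clear. For necessity we use two known facts.

First, $Z(t)$ is unitarily equivalent to the compressed shift semigroup on the model space of the inner function $\Theta(k)=e^{2i\rho k}S(k)$, up to constant unitary factors and the sign convention for $k$ \cite[Chapters III and V]{LP}. Since the same holds for a slightly smaller $\rho$, we have $\|\Theta(k)\|<1$ for $\operatorname{Im}k>0$.

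Second, purely contractive inner functions with unitarily equivalent model operators coincide up to constant unitary factors on both sides \cite[Chapter VI, Section 3]{SF}. We apply this to the cogenerators of the semigroups.

Hence $S_2(k)=VS_1(k)W$ with constant unitaries $V$ and $W$. By \eqref{SA}, \eqref{two} and \eqref{neu}, $S_j(i\tau)\to1$ in norm as $\tau\downarrow0$. So $VW=1$, and \eqref{equiv} holds with $T=V$. Theorem \ref{main} concludes the proof.
\end{proof}

\section{Examples: Screens}

\subsection{Dirichlet conditions and $\delta$-interactions on $\Sigma\subset\Gamma$}
Let $\Sigma\neq\emptyset$ be a relatively open part of a smooth compact hypersurface $\Gamma$, and suppose that $K:=\overline\Sigma$ has connected complement. We assume that
\begin{equation}\label{trans}
\{x\in\Sigma:x\cdot\nu(x)\ne0\}\ \text{ is dense in }\Sigma .
\end{equation}
In other words, no open piece of $\Sigma$ lies on a cone with vertex at the origin. For a given screen, this excludes only origins lying in a countable union of tangent hyperplanes.

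Near each point of the set in \eqref{trans}, $\Sigma$ is a radial patch. For Dirichlet conditions, Subsection \ref{dir} applies to these patches without change. For a $\delta$-interaction on $\Sigma$, with $\alpha>0$ and $\alpha,1/\alpha\in L^\infty(\Sigma)$, the variational formula of Subsection \ref{del} gives \eqref{two} on these patches directly. Both models are thus admissible, and Theorem \ref{main} and Corollary \ref{traces} hold for them.

\subsection{Mixed conditions on a flat screen}\label{mixed}
The following elementary example shows that the theorem does not extend to all local self-adjoint boundary conditions. Let $\Sigma_D$ and $\Sigma_N$ be disjoint closed discs (segments if $n=2$) in the hyperplane $\{x_n=0\}$. Impose Dirichlet conditions on $\Sigma_D$ and Neumann conditions on $\Sigma_N$. The form domain consists of the functions in $H^1(\RE^n\setminus\Sigma_N)$ which vanish on $\Sigma_D$.

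The operator commutes with the reflection $x_n\mapsto-x_n$. Even functions have no jump across $\Sigma_N$, and odd functions vanish on $\Sigma_D$ automatically. So the even part of the operator is that of $\Sigma_D$ alone, and the odd part is that of $\Sigma_N$ alone. The scattering matrix splits in the same way.

Translating $\Sigma_N$ by a vector $y$ of the hyperplane conjugates the odd part of $S(k)$ by $e^{-ik\theta\cdot y}$. As long as the discs stay disjoint, we get a continuous family of screens which are not congruent, but have the same resonances and the same eigenvalues of $S(k)$ for every $k$.

Moving $\Sigma_N$ by an element of $O(n-1)$ conjugates the odd part by a unitary operator which does not depend on $k$. So even \eqref{equiv} can hold for non-congruent mixed screens. In the plane, one may take $\Sigma_D=[1,2]\times\{0\}$, with $\Sigma_N=[3,5]\times\{0\}$ or $\Sigma_N=[-5,-3]\times\{0\}$.

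\end{document}
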